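\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\mA{{\mathcal{A}}}
\def\bV{{\mathbf{V}}}
\def\bH{{\mathbf{H}}}
\def\bC{{\mathbf{C}}}
\def\bX{{\mathbf{X}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The best constant in higher order spectral shift for contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $\gamma_n$ in the Potapov--Skripka--Sukochev estimate for the trace of the $n$th derivative of a function of a contraction. We prove that $\gamma_n=\frac12\binom{n}{n/2}$ for every even $n$, and that $\gamma_n\sim 2^n/\sqrt{2\pi n}$ as $n\to\infty$ through all integers. The optimal bound for the $n$th order spectral shift function of a pair of contractions with difference $V$ is $\gamma_n\|V\|_n^n/n!$. If $V$ is self-adjoint, $\gamma_n$ can be replaced by $1$.
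\end{abstract}

\maketitle

\section{Introduction.}

Consider two operators $U_0$ and $U_0+V$ on a separable Hilbert space, with $V$ in the Schatten--von Neumann ideal $S^n$. A spectral shift function of order $n$ for this pair is a function $\eta_n$, independent of $f$, such that
\begin{equation}\label{tf}
\tr\bigg(f(U_0+V)-\sum_{j=0}^{n-1}\frac1{j!}\frac{d^j}{dt^j}f(U_0+tV)\Big|_{t=0}\bigg)=\int f^{(n)}(z)\,\eta_n(z)\,dz .
\end{equation}
For self-adjoint operators, such functions were found by M.~G.~Krein \cite{Krein} for $n=1$, by L.~S.~Koplienko \cite{Koplienko} for $n=2$, and by D.~Potapov, A.~Skripka and F.~Sukochev \cite{PSS} for $n\ge3$. The last three authors then showed \cite[Theorem 1.3]{PSSc} that for every pair of contractions with $V\in S^n$ there is $\eta_n\in L^1(\T)$ satisfying \eqref{tf} for all polynomials $f$; the case $n=2$ is in \cite{PS}. Their function obeys $\|\eta_n\|_1\le(1+\epsilon)c_n\|V\|_n^n$. The constant $c_n$ comes from an estimate for operator derivatives \cite[Theorem 1.2]{PSSc}, which is proved by induction on $n$ and yields no explicit value.

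In this paper we determine the optimal constant. We compute it exactly for every even order, and up to a factor $1+o(1)$ for large odd orders.

Let us describe what is known. The trace formulas of \cite{PSSc} have been extended to other paths, perturbations and classes of functions; see \cite{CPS,CCGP}. M.~Caspers and J.~Reimann \cite{CR} studied how the norms of the underlying multilinear Schur multipliers depend on the Schatten exponents when the order is fixed. Exact information is available when \emph{both} $U_0$ and $V$ are self-adjoint. Generalizing H.~Stahl's solution \cite{Stahl} of the BMV conjecture, O.~Hein\"avaara \cite{Hei} proved for Hermitian matrices and even $n$ that $f^{(n)}\ge0$ implies $\frac{d^n}{dt^n}\tr f(U_0+tV)\ge0$. C.~Pradhan and A.~Skripka \cite{PrS} deduced that $\eta_n\ge0$ for self-adjoint pairs and even $n$, and consequently $\|\eta_n\|_1=\|V\|_n^n/n!$. We shall see that this value survives when $U_0$ is an arbitrary contraction, but that it is exceeded by a factor of order $2^n/\sqrt n$ when $V$ is arbitrary.

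We use the following notations.

\begin{notations}\label{hyp}
\begin{enumerate}
\item $U_0,U_1$ are contractions on a separable Hilbert space, $V:=U_1-U_0$, and $U_t:=U_0+tV$. The operator under the trace in \eqref{tf} is denoted by $R_n(f,U_0,V)$.
\item $\gamma_n$ is the smallest constant such that
\begin{equation}\label{TrEst}
\sup_{t\in[0,1]}\Big|\tr\Big(\frac{d^n}{dt^n}f(U_t)\Big)\Big|\le\gamma_n\|f^{(n)}\|_\infty\|V\|_n^n
\end{equation}
for all such pairs with $V\in S^n$ and all polynomials $f$.
\item $\displaystyle\beta_n:=\frac1{2\pi}\int_0^{2\pi}|2\cos\theta|^n\,d\theta=\frac{n!}{\Gamma(n/2+1)^2}$. For even $n$ this is $\binom n{n/2}$.
\end{enumerate}
\end{notations}

The paper has two main theorems.

\begin{theorem}\label{main}
Assume Notations \ref{hyp} and let $n\ge2$.
\begin{enumerate}
\item If $n$ is even, then $\gamma_n=\frac12\binom n{n/2}$.
\item If $n$ is odd, then $\frac12\beta_n<\gamma_n\le\frac\pi4\sqrt{\beta_{n-1}\beta_{n+1}}$.
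\item As $n\to\infty$ through all integers,
\[\gamma_n=\big(\tfrac12+o(1)\big)\beta_n=(1+o(1))\frac{2^n}{\sqrt{2\pi n}}.\]
\item If $V=V^*$, then \eqref{TrEst} holds with $1$ in place of $\gamma_n$.
\end{enumerate}
\end{theorem}

Thus $\gamma_2,\gamma_4,\gamma_6,\gamma_8$ are $1,3,10,35$. Part (2) shows that the formula $\gamma_n=\beta_n/2$ fails for every odd $n\ge3$, although by (3) it is asymptotically correct. We do not find the exact value of $\gamma_n$ for these $n$.

\begin{theorem}\label{ssf}
Assume Notations \ref{hyp}, and let $n\ge2$ and $V\in S^n$. There is $\eta_n\in L^1(\T)$ such that
\begin{equation}\label{hossf}
\tr R_n(f,U_0,V)=\int_\T f^{(n)}(z)\eta_n(z)\,dz
\end{equation}
for all polynomials $f$, and
\begin{equation}\label{ssfest}
\|\eta_n\|_1\le\frac{\gamma_n}{n!}\|V\|_n^n .
\end{equation}
No smaller constant works for all pairs of contractions.

If $V=V^*$, then $\eta_n$ can be chosen with $\|\eta_n\|_1\le\|V\|_n^n/n!$. If, in addition, $n$ is even or $V\ge0$, then for this choice $\eta_n(z)\,dz$ is a nonnegative measure of mass $\tr(V^n)/n!$.
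\end{theorem}

We also obtain the best constant in the norm estimate of \cite[Theorem 1.2(1)]{PSSc} for the exponent $n+1$.

\begin{corollary}\label{cor}
For $n\ge1$, the smallest $c$ such that
\[\sup_{t\in[0,1]}\Big\|\frac{d^n}{dt^n}f(U_t)\Big\|_{\frac{n+1}n}\le c\,\|f^{(n)}\|_\infty\|V\|_{n+1}^n\]
for all polynomials $f$ and all pairs of contractions with $V\in S^{n+1}$ is $\gamma_{n+1}$.
\end{corollary}

The upper estimates are proved in Section \ref{sec2}, without multiple operator integration. We start from the positivity discovered in \cite{Hei}, move it to the disc by Harnack's inequality, and reach non-self-adjoint perturbations through Fej\'er's inequality for trigonometric polynomials. The lower estimate, in Section \ref{sec3}, comes from iterating the Riesz projection on power functions. For odd $n$ the argument of Section \ref{sec2} loses a factor of about $\pi/2$. In Section \ref{sec4} we recover this factor asymptotically, by localizing the singular values of $V$, and complete the proof of Theorem \ref{main}. Theorem \ref{ssf} is proved in Section \ref{sec5}.

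Throughout, $\|\cdot\|_p$ is the Schatten norm for operators and the $L^p$ norm for functions. For a polynomial $h$ we put $\|h\|_\infty=\max_\T|h|$. The norm of $\eta_n$ is $\int_\T|\eta_n|\,|dz|$; all other norms on $\T$ refer to the normalized Lebesgue measure $m$. We write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(\theta)\,d\theta$, and $e_{j,k}$ denotes a matrix unit.

\section{Proof of the upper estimates.}\label{sec2}

Let $n\ge2$. For a contraction $T$ and $V_1,\dots,V_n\in S^n$, define $\Lambda_h(T;V_1,\dots,V_n)$ to be linear in the polynomial $h$, with
\[\Lambda_{z^k}(T;V_1,\dots,V_n):=\binom{k+n-1}{n-1}^{-1}\sum_{k_1+\dots+k_n=k}\tr\big(T^{k_1}V_1\cdots T^{k_n}V_n\big).\]
This form is invariant under cyclic permutations of $V_1,\dots,V_n$. We write $\Lambda_h(T;V)$ when all $n$ arguments equal $V$, and use the same convention for other multilinear forms.

\begin{lemma}\label{reduce}
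\begin{enumerate}
\item For every polynomial $f$,
\[\tr\Big(\frac{d^n}{dt^n}f(T+tV)\Big|_{t=0}\Big)=\Lambda_{f^{(n)}}(T;V).\]
\item $\gamma_n$ is the supremum of $|\Lambda_h(T;V)|$ over all contractions $T$, all $V$ with $\|V\|_n\le1$, and all $h$ with $\|h\|_\infty\le1$. It suffices to consider finite matrices with $\|T\|<1$.
\item $|\Lambda_h(T;V_1,\dots,V_n)|\le\gamma_n\|h\|_\infty\|V_1\|_n\cdots\|V_n\|_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f(z)=z^{k+n}$ we have
\begin{equation}\label{der}
\frac{d^n}{dt^n}f(T+tV)\Big|_{t=0}=n!\sum_{k_0+\dots+k_n=k}T^{k_0}VT^{k_1}\cdots VT^{k_n}.
\end{equation}
The trace of this operator is $n!\sum_{k_1+\dots+k_n=k}(k_1+1)\tr(T^{k_1}V\cdots T^{k_n}V)$. By cyclicity, $k_1+1$ may be replaced by $(k+n)/n$. Since $f^{(n)}(z)=\frac{(k+n)!}{k!}z^k$, the claim follows; compare \cite[Lemma 2.2]{PSSc}.

(2) Let $P_j$ be finite rank projections increasing to $I$. Then $(P_jTP_j)^kP_jVP_j\to T^kV$ in $S^n$, so the supremum is unchanged if we restrict to matrices. Replacing $T$ by $rT$, $r\uparrow1$, we may also assume $\|T\|<1$. Then $T+\epsilon V$ is a contraction for small $\epsilon$, and the assertion follows from (1) and homogeneity.

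(3) Let $\|V_j\|_n=1$ and $\bV=\sum_{j=1}^nV_j\otimes e_{j,j+1}$, with indices modulo $n$. Then $\|\bV\|_n^n=n$ and $\Lambda_h(T\otimes I;\bV)=n\Lambda_h(T;V_1,\dots,V_n)$. Apply (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{der}, $\tr\big(\frac{d^n}{dt^n}f(T+tV)|_{t=0}\,W\big)$ equals the $(n+1)$-linear form $\Lambda_{f^{(n)}}(T;V,\dots,V,W)$. Duality and Lemma \ref{reduce}(3) give $c\le\gamma_{n+1}$. Taking $W=V$ and using Lemma \ref{reduce}(2) gives $c\ge\gamma_{n+1}$.
\end{proof}

From now on $T$ is a $d\times d$ contraction. Let $\mA$ be the open convex cone of $d\times d$ matrices $C$ for which $\re C=(C+C^*)/2$ is positive definite. It is invariant under inversion, and it contains $I-wT$ for $w$ in the open unit disc $\D$. For $C\in\mA$, put
\[F_n(C;V_1,\dots,V_n):=(n-1)\int_0^\infty\tr\big((I+sC)^{-1}V_1\cdots(I+sC)^{-1}V_n\big)\,ds.\]
This function is holomorphic in $C$. Expand $(I+s(I-wT))^{-1}$ in powers of $w$ and use
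\[(n-1)\int_0^\infty s^k(1+s)^{-n-k}ds=\binom{k+n-1}{n-1}^{-1}.\]
This gives
\begin{equation}\label{gen}
F_n(I-wT;V_1,\dots,V_n)=\sum_{k\ge0}\Lambda_{z^k}(T;V_1,\dots,V_n)\,w^k,\qquad w\in\D.
\end{equation}

\begin{definition}
A holomorphic function $F:\mA\to\C$ is \emph{admissible} if $\re F\ge0$ and $F(cC)=F(C)/c$ for all $c>0$.
\end{definition}

The next lemma is the step from the half-plane to the disc.

\begin{lemma}\label{harnack}
If $F$ is admissible, then $2\re F(I-wT)-\re F(I)$ is a nonnegative harmonic function of $w\in\D$. Its mean over every circle $|w|=r$ is $\re F(I)$.
\end{lemma}

\begin{proof}
Only nonnegativity needs proof. The matrix $X=(I-wT)^{-1}-\frac12I$ lies in $\mA$, because
\[\re X=\tfrac12(I-\bar wT^*)^{-1}(I-|w|^2T^*T)(I-wT)^{-1}.\]
Hence $v(u)=\re F((X+uI)^{-1})$ is nonnegative and harmonic for $\re u>0$. By Harnack's inequality in the half-plane, $v(u)/u$ is nonincreasing on $(0,\infty)$. By homogeneity,
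\[v(u)/u=\re F\big(u(X+uI)^{-1}\big)\to\re F(I)\quad\text{as }u\to+\infty.\]
Therefore $2v(\frac12)\ge\re F(I)$.
\end{proof}

For $C\in\mA$ and Hermitian $B$, let $\psi(C,B)$ be the sum, with multiplicities, of the eigenvalues of $C^{-1}B$ that have positive real part. The following lemma is a form of the positivity theorem of \cite{Hei}. Selecting the eigenvalues of a pencil in a half-plane to obtain a Herglotz function is the method of \cite{DLV,PRT}. The eigenvalue count in the proof appears in \cite{LHC,PRT,YG}.

\begin{lemma}\label{layer}
If $B$ is Hermitian and invertible, then $\psi(\cdot,B)$ is admissible. For every Hermitian $B$ and every $C\in\mA$,
\begin{equation}\label{lc}
F_n(C;B)=n(n-1)\int_0^\infty b^{n-2}\big[\psi(C,B-bI)+(-1)^n\psi(C,-B-bI)\big]\,db .
\end{equation}
\end{lemma}

\begin{proof}
If $B\xi=\lambda C\xi$ with $\xi\ne0$, then $\lambda=(B\xi,\xi)/(C\xi,\xi)$, where the numerator is real and the denominator has positive real part. So $C^{-1}B$ has no nonzero eigenvalue on the imaginary axis. For invertible $B$, the Riesz projection for the right half-plane is therefore holomorphic in $C$, and so is $\psi(C,B)$. The other two conditions of admissibility are clear.

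The same formula for $\lambda$ shows that $\psi(C,\pm B-bI)=0$ for $b>\|B\|$. Thus both sides of \eqref{lc} are holomorphic on $\mA$, and it suffices to compare them for positive definite $C$.

Let $n_+$ denote the number of positive eigenvalues, and put $B_s=(I+sC)^{-1/2}B(I+sC)^{-1/2}$. By Sylvester's law of inertia, for $b>0$,
\begin{align*}
\psi(C,B-bI)&=\int_0^\infty n_+\big(C^{-1/2}(B-bI)C^{-1/2}-uI\big)\,du\\
&=b\int_0^\infty n_+\big(B-b(I+sC)\big)\,ds=b\int_0^\infty n_+(B_s-bI)\,ds.
\end{align*}
Consequently,
\[n(n-1)\int_0^\infty b^{n-2}\psi(C,B-bI)\,db=(n-1)\int_0^\infty\tr\big((B_s)_+^n\big)\,ds.\]
Adding $(-1)^n$ times the same identity for $-B$ gives \eqref{lc}.
\end{proof}

For $w\in\D$ and Hermitian $B$, set
\[\rho(w,B):=2\re\psi(I-wT,B)-\tr B_+ .\]
This function is continuous in $(w,B)$. By Lemmas \ref{harnack} and \ref{layer} and continuity, it is nonnegative, and its mean over $|w|=r$ is $\tr B_+$. For real $p\ge2$, define
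\begin{equation}\label{mu}
\mu_p(w,B):=p(p-1)\int_0^\infty b^{p-2}\big[\rho(w,B-bI)+\rho(w,-B-bI)\big]\,db .
\end{equation}
Then
\begin{equation}\label{mass}
\mu_p\ge0,\qquad\int_\T\mu_p(r\zeta,B)\,dm(\zeta)=\|B\|_p^p\quad(0\le r<1).
\end{equation}
For an arbitrary matrix $V$, define
\[\nu_n(w,V):=F_n(I-wT;V)+\overline{F_n(I-wT;V^*)}-\tr V^n .\]
This is a homogeneous polynomial of degree $n$ in the entries of $V$, and it is harmonic in $w$. For Hermitian $B$ it is real, and \eqref{lc} gives
\begin{equation}\label{numu}
|\nu_n(w,B)|\le\mu_n(w,B),\qquad\nu_n(w,B)=\mu_n(w,B)\ \text{ if $n$ is even}.
\end{equation}

Let $u(w)=\sum_{k\ge0}c_kw^k+\sum_{k\ge1}c_{-k}\bar w^k$ be harmonic in $\D$, and let $h=\sum h_kz^k$ be a polynomial. Integrating $h(\bar\zeta)u(r\zeta)$ over $\T$ shows that
\begin{equation}\label{pair}
\Big|\sum_{k\ge0}h_kc_k\Big|\le\|h\|_\infty\|u\|_*,\qquad\text{where }\ \|u\|_*:=\sup_{r<1}\int_\T|u(r\zeta)|\,dm(\zeta).
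\end{equation}
In particular, by \eqref{gen},
\begin{equation}\label{Lnu}
|\Lambda_h(T;V)|\le\|h\|_\infty\|\nu_n(\cdot,V)\|_* .
\end{equation}

We shall apply \eqref{numu} to the Hermitian matrices
\[H_\theta:=e^{i\theta}V+e^{-i\theta}V^*.\]
Let $A_p$, $p\ge2$, equal $\beta_p$ at even integers, and let $\log A_p$ be affine between consecutive even integers. Since $1<\beta_{p+2}/\beta_p<4$,
\begin{equation}\label{Ap}
A_p\le A_{p+x}\le2^xA_p\quad(x\ge0),\qquad A_n=\sqrt{\beta_{n-1}\beta_{n+1}}\quad(n\text{ odd}).
\end{equation}

\begin{lemma}\label{stein}
For real $p\ge2$, we have $\big\langle\|H_\theta\|_p^p\big\rangle\le A_p\|V\|_p^p$.
\end{lemma}

\begin{proof}
For even $p$, expanding the trace and using the inequalities of H\"older and Young, we get
\[\big\langle\|X+e^{i\theta}Y\|_p^p\big\rangle\le\sum_{j=0}^{p/2}\binom{p/2}{j}^2\|X\|_p^{p-2j}\|Y\|_p^{2j}\le\beta_p\,\frac{\|X\|_p^p+\|Y\|_p^p}2 .\]
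Apply the Riesz--Thorin theorem for Schatten class valued $L^p$ spaces to the linear map $(X,Y)\mapsto X+e^{i\theta}Y$. It extends the inequality between the outer terms to all $p\ge2$, with $A_p$ in place of $\beta_p$. Take $X=V^*$ and $Y=V$.
\end{proof}

For a $2\pi$-periodic function $g$, put
\[[g](\theta):=\frac1n\sum_{j=0}^{n-1}g(\theta+2\pi j/n).\]
This operation keeps exactly the frequencies divisible by $n$. If $g$ is a nonnegative trigonometric polynomial of degree at most $n$, then $[g](\theta)=\langle g\rangle+2\re(\hat g(n)e^{in\theta})\ge0$. This is Fej\'er's inequality
\begin{equation}\label{fejer}
2|\hat g(n)|\le\langle g\rangle .
\end{equation}

\begin{theorem}\label{upper}
If $n$ is even, then $\gamma_n\le\frac12\beta_n$. If $n\ge3$ is odd, then $\gamma_n\le\frac\pi4A_n$. For Hermitian $B$ and all $n\ge2$, we have $|\Lambda_h(T;B)|\le\|h\|_\infty\|B\|_n^n$.
\end{theorem}

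\begin{proof}
The last assertion follows from \eqref{Lnu}, \eqref{numu} and \eqref{mass}.

The function $g(\theta)=\nu_n(w,H_\theta)$ is a real trigonometric polynomial of degree at most $n$. Its frequencies have the parity of $n$, and $\hat g(n)=\nu_n(w,V)$.

If $n$ is even, then \eqref{numu} and \eqref{fejer} give $|\nu_n(w,V)|\le\frac12\langle\mu_n(w,H_\theta)\rangle$.

If $n$ is odd, then $[g](\theta)=2\re(e^{in\theta}\nu_n(w,V))$. So \eqref{numu} gives
\begin{equation}\label{odd}
2\big|\re\big(e^{in\theta}\nu_n(w,V)\big)\big|\le[\mu_n(w,H_\cdot)](\theta).
\end{equation}
Averaging in $\theta$, we get $|\nu_n(w,V)|\le\frac\pi4\langle\mu_n(w,H_\theta)\rangle$.

In both cases, integrate over $|w|=r$ and apply \eqref{mass}, Lemma \ref{stein}, \eqref{Lnu} and Lemma \ref{reduce}(2).
\end{proof}

\section{Proof of the lower estimate.}\label{sec3}

Lacunary spectra turn divided differences into triangular truncations; this idea goes back to E.~B.~Davies \cite{Davies} (see also \cite{CR}). We need a version for bounded analytic functions that loses nothing in the constant.

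\begin{lemma}\label{nest}
Let $V$ be a $d\times d$ matrix. Let $\Delta_k$ be the sum of $V_{i_1i_2}V_{i_2i_3}\cdots V_{i_ni_1}$ over all tuples with $\max_j i_j=k$. Then
\[\sum_{k=1}^d|\Delta_k|\le\gamma_n\|V\|_n^n .\]
\end{lemma}

\begin{proof}
Let $ds$ be the uniform probability measure on the simplex $\Sigma=\{s_j>0,\ s_1+\dots+s_n=1\}$. For $T=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$,
\begin{equation}\label{simplex}
\Lambda_h(T;V)=\sum_{i_1,\dots,i_n}V_{i_1i_2}\cdots V_{i_ni_1}\int_\Sigma h\Big(\sum_js_j\lambda_{i_j}\Big)\,ds,
\end{equation}
as one checks on monomials. By uniform approximation, the right hand side is at most $\gamma_n\|V\|_n^n$ in modulus whenever all $|\lambda_k|\le1$ and $h$ is holomorphic near $\overline\D$ with $|h|\le1$ on $\D$.

Choose unimodular $c_k$ with $c_k\Delta_k=|\Delta_k|$, and put $c_0=1$. There are rational functions $\varphi_l$, bounded by $1$ on $\re u\ge0$, with $\varphi_l(0)=1$ and $\varphi_l(\infty)=c_l/c_{l-1}$. Indeed, one can take either the constant $1$ or $(1-\bar qu)/(1+qu)$ with a suitable $q$, $\re q>0$. For $0<\epsilon<1$, let
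\[\lambda_k=1-\epsilon^{d+1-k},\qquad h(z)=\prod_{l=1}^d\varphi_l\big(\epsilon^{\,l-d-3/2}(1-z)\big).\]
Suppose that $\max_ji_j=k$, $s\in\Sigma$, and $z=\sum_js_j\lambda_{i_j}$. Then $1-z$ is comparable to $\epsilon^{d+1-k}$ as $\epsilon\to0$. So the argument of $\varphi_l$ tends to $\infty$ for $l\le k$ and to $0$ for $l>k$, and $h(z)\to c_k$. By dominated convergence, the right hand side of \eqref{simplex} tends to $\sum_k|\Delta_k|$.
\end{proof}

Let $\Pi_0$ and $\Pi_1$ be the Riesz projections on $\T$ onto the frequencies $\ge0$ and $\ge1$, respectively. Let $v_1,\dots,v_n\in L^n(\T)$, and put $v_{k+n}=v_k$. For $1\le j\le n$, define
\[g_{j,1}=v_j,\qquad g_{j,r+1}=v_{j+r}\,\Pi g_{j,r}\quad(1\le r<n),\qquad J_j=\int_\T g_{j,n}\,dm .\]
Here $\Pi=\Pi_1$ if $j+r\le n$, and $\Pi=\Pi_0$ otherwise. By M.~Riesz's theorem, $g_{j,r}\in L^{n/r}$, and $J_j$ depends continuously on $v_1,\dots,v_n\in L^n$.

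\begin{lemma}\label{toeplitz}
$\displaystyle\sum_{j=1}^n|J_j|\le\frac{\gamma_n}n\sum_{k=1}^n\|v_k\|_n^n$.
\end{lemma}

\begin{proof}
We may assume that the $v_k$ are trigonometric polynomials of degree at most $D$. Let $L$ be large, and order the pairs $(l,k)$, $0\le l<L$, $1\le k\le n$, lexicographically. Let $V$ be the matrix whose only nonzero entries are
\[V_{(l,k),(l',k+1)}=\hat v_k(l-l').\]
Here $k+1$ is read modulo $n$, and $l-l'$ is the representative modulo $L$ nearest to $0$. The blocks of $V$ are circulant, so
\[\|V\|_n^n=\sum_{k=1}^n\sum_{l=0}^{L-1}|v_k(e^{2\pi il/L})|^n=(L+o(L))\sum_{k=1}^n\|v_k\|_n^n .\]

Let $nD\le l<L-nD$. A tuple contributing to $\Delta_{(l,j)}$ contains each value of the second coordinate once. So it contains $(l,j)$ exactly once, in one of $n$ positions. The subsequent indices are $(l-m_r,j+r)$, $1\le r<n$, where $m_r\ge1$ if $j+r\le n$ and $m_r\ge0$ otherwise. Therefore
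\[\Delta_{(l,j)}=n\sum_{m_1,\dots,m_{n-1}}\hat v_j(m_1)\hat v_{j+1}(m_2-m_1)\cdots\hat v_{j+n-1}(-m_{n-1})=nJ_j .\]
Apply Lemma \ref{nest}, divide by $nL$, and let $L\to\infty$.
\end{proof}

We test this inequality on truncated powers. These are the classical almost extremal functions for a single Riesz projection, whose norm on $L^p$ is $1/\sin(\pi/p)$; see \cite{HV} and the work of Gohberg and Krupnik cited there. Identify $\T$ with $(-\pi,\pi]$, let $\chi_\delta$ be the indicator of $\{\delta<|x|<1\}$, and put
\[f_{a,\omega}(x)=x^{-a}\quad(x>0),\qquad f_{a,\omega}(x)=\omega|x|^{-a}\quad(x<0).\]

\begin{lemma}\label{power}
Let $0<a<1$, $\omega\in\C$ and $\Pi\in\{\Pi_0,\Pi_1\}$. As $\delta\to0$,
\[\Big\|\chi_\delta\,\Pi(\chi_\delta f_{a,\omega})-\frac{e^{i\pi a}-\omega}{2i\sin\pi a}\,\chi_\delta f_{a,e^{-i\pi a}}\Big\|_{1/a}=O(1).\]
\end{lemma}

\begin{proof}
Write $f=f_{a,\omega}$, and let
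\[\Pi_\R g(x)=\frac12g(x)+\frac i{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{g(y)}{x-y}\,dy .\]
On $[-1,1]$, the operators $\Pi$ and $\Pi_\R$ differ by an integral operator with bounded kernel. Since $\|\chi_\delta f\|_1=O(1)$, we may replace $\Pi$ by $\Pi_\R$.

We have $f_{a,e^{\mp i\pi a}}(x)=(x\pm i0)^{-a}$. By Cauchy's theorem, $\Pi_\R$ fixes $(x+i0)^{-a}$ and annihilates $(x-i0)^{-a}$. Writing $f$ as a linear combination of these two functions, we get
\[\Pi_\R f=\frac{e^{i\pi a}-\omega}{2i\sin\pi a}f_{a,e^{-i\pi a}} .\]

It remains to bound $\Pi_\R(1_{\{|y|\le\delta\}}f)$ and $\Pi_\R(1_{\{|y|\ge1\}}f)$ on $\{\delta<|x|<1\}$. The first function is $O(1/|x|)$ at infinity and has at most logarithmic singularities at $\pm\delta$. Its norm in $L^{1/a}(\{|x|>\delta\})$ is therefore finite, and by scaling it does not depend on $\delta$. The second function is bounded on $(-1,1)$ apart from at most logarithmic singularities at $\pm1$.
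\end{proof}

\begin{theorem}\label{lower}
For $n\ge2$ and every real $\phi$,
\begin{equation}\label{low}
\gamma_n\ge\frac1{2n}\sum_{j=0}^{n-1}\big|2\sin(\phi+\pi j/n)\big|^n .
\end{equation}
Consequently, $\gamma_n\ge\frac12\beta_n$, and the inequality is strict for odd $n$.
\end{theorem}

\begin{proof}
Put $\ell=\log(1/\delta)$ and
\[\zeta_k=e^{i\pi(2k-1)/n},\qquad\omega_k=e^{2i\phi}\zeta_k,\qquad v_k=\chi_\delta f_{1/n,\omega_k}.\]
These sequences are $n$-periodic in $k$, and $\|v_k\|_n^n=\ell/\pi$.

Fix $j$, and put $\omega'_r=\omega_{j+r-1}e^{-i\pi(r-1)/n}$. By induction on $r$, using Lemma \ref{power}, M.~Riesz's theorem and H\"older's inequality,
\[\big\|g_{j,r}-b_r\chi_\delta f_{r/n,\omega'_r}\big\|_{n/r}=O\big(\ell^{(r-1)/n}\big),\qquad1\le r\le n,\]
where
\[b_1=1,\qquad b_{r+1}=b_r\,\frac{e^{i\pi r/n}-\omega_r'}{2i\sin(\pi r/n)}.\]
In particular, $J_j=b_n(1+\omega_n')\,\ell/(2\pi)+o(\ell)$.

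For every $1\le r\le n$,
\[|e^{i\pi r/n}-\omega'_r|=|\zeta_r-\omega_{j+r-1}|=\big|2\sin(\phi+\pi(j-1)/n)\big|,\]
and for $r=n$ the left hand side is $|1+\omega_n'|$. Since $\prod_{r=1}^{n-1}2\sin(\pi r/n)=n$, we obtain
\[|J_j|=\frac\ell{2\pi n}\big|2\sin(\phi+\pi(j-1)/n)\big|^n+o(\ell).\]
Now \eqref{low} follows from Lemma \ref{toeplitz} as $\delta\to0$.

The mean over $\phi$ of the right hand side of \eqref{low} is $\frac12\beta_n$. For odd $n$ this function is not constant, because it is not $n$ times differentiable at $\phi=0$. Its maximum then exceeds its mean.
\end{proof}

\section{Proof of the asymptotic formula.}\label{sec4}

In this section $n\ge3$ is odd and $N=n+1$. We fix a matrix contraction $T$ and a polynomial $h$ with $\|h\|_\infty\le1$, and abbreviate $\Lambda_h(T;\cdot)$ to $\Lambda(\cdot)$. No constant depends on $T$, $h$ or the size of the matrices.

If the right hand side of \eqref{odd} did not depend on $\theta$, we would get the factor $\frac12$ instead of $\frac\pi4$. It is nearly independent of $\theta$ when $n$ is large and the singular values of $V$ are suitably localized (Lemma \ref{local}). Lemma \ref{window} shows that localizing them changes $\Lambda(V)$ very little. Its proof needs an estimate with unequal exponents.

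\begin{lemma}\label{mixed}
$|\Lambda(V_1,\dots,V_{n-1},W)|\le3A_n\|V_1\|_N\cdots\|V_{n-1}\|_N\|W\|_{N/2}$.
\end{lemma}

\begin{proof}
By homogeneity and polar decomposition, we may assume that $W=V_nV_N$ and $\|V_j\|_N=1$ for $1\le j\le N$. With indices modulo $N$, put
\[\bV=\sum_{j=1}^NV_j\otimes e_{j,j+1},\qquad\bH_\theta=e^{i\theta}\bV+e^{-i\theta}\bV^*.\]
For $C\in\mA$ and $\epsilon\ge0$, let $\bC_\epsilon=C\oplus\dots\oplus C\oplus\epsilon I$, with $n$ copies of $C$.

Let $\bX$ be a linear combination of $\bV$ and $\bV^*$. Then $\tr\big[((I+s\bC_\epsilon)^{-1}\bX)^N\big]$ is a sum over closed nearest neighbour walks of length $N$ on $\Z/N\Z$. Each such walk makes at least $N/2\ge2$ visits to vertices other than $N$. So the trace is $O((1+s)^{-2})$, uniformly in $\epsilon$ and locally uniformly in $C$. Therefore
\[G(C;\bX):=(N-1)\int_0^\infty\tr\big[((I+s\bC_0)^{-1}\bX)^N\big]\,ds=\lim_{\epsilon\downarrow0}F_N(\bC_\epsilon;\bX)\]
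is holomorphic in $C$ and homogeneous of degree $-1$. Since $N$ is even, \eqref{lc} shows that $G(\cdot;\bH_\theta)$ is admissible. Moreover, $G(I;\bH_\theta)$ is real.

By Lemma \ref{harnack}, $2\re G(I-wT;\bH_\theta)-G(I;\bH_\theta)$ is a nonnegative trigonometric polynomial in $\theta$ of degree at most $N$. Its coefficient of $e^{iN\theta}$ is
\[u(w)=G(I-wT;\bV)+\overline{G(I-wT;\bV^*)}-G(I;\bV).\]
Hence \eqref{fejer}, with $N$ in place of $n$, gives $\|u\|_*\le\frac12\langle G(I;\bH_\theta)\rangle$.

Only the $N\beta_N$ walks with $N/2$ steps in each direction contribute to this mean. A walk with $k$ visits to vertices other than $N$ contributes $\frac{N-1}{k-1}\le3$ times the trace of a product of $N$ factors $V_j$ or $V_j^*$. By H\"older's inequality, $\|u\|_*\le\frac32N\beta_N$.

The holomorphic part of $u$, constant term included, is
\[G(I-wT;\bV)=\frac{N(N-1)}{n-1}F_n(I-wT;V_1,\dots,V_{n-1},W).\]
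By \eqref{gen}, \eqref{pair} and \eqref{Ap}, we get $|\Lambda(V_1,\dots,V_{n-1},W)|\le\frac32\beta_N\le3A_n$.
\end{proof}

For $\tau>0$ and $|z|\le\frac12$, put
\[V_{z,\tau}:=V\,(\tau|V|)^{z/n}e^{-\tau|V|/n},\]
where powers of $|V|$ are taken on its support.

\begin{lemma}\label{window}
There is an absolute constant $K$ such that, for $\|V\|_n=1$ and $0<\alpha\le\frac14$,
\[\Big|\Lambda(V)-\frac1{\Gamma(\alpha)}\int_0^\infty\Lambda(V_{\alpha,\tau})\,\frac{d\tau}\tau\Big|\le K\alpha A_n .\]
\end{lemma}

\begin{proof}
Let $V=\sum_is_iX_i$ be a singular value decomposition, with $s_i>0$ and $X_i$ partial isometries of rank one. For $\mathbf i=(i_1,\dots,i_n)$, let $a_{\mathbf i}$ and $g_{\mathbf i}$ be the arithmetic and geometric means of $s_{i_1},\dots,s_{i_n}$. Consider the entire function
\[\Phi(z)=\sum_{\mathbf i}(g_{\mathbf i}/a_{\mathbf i})^z\,\Lambda(s_{i_1}X_{i_1},\dots,s_{i_n}X_{i_n}).\]
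Clearly $\Phi(0)=\Lambda(V)$. Since $\Gamma(\alpha)(g/a)^\alpha=\int_0^\infty(\tau g)^\alpha e^{-\tau a}\frac{d\tau}\tau$, the quantity to be estimated is $|\Phi(0)-\Phi(\alpha)|$. By the Schwarz lemma, it suffices to show that $|\Phi(z)|/A_n$ is bounded by an absolute constant for $|z|\le\frac12$.

For such $z$,
\[\Gamma(z+1)(g/a)^z=a\int_0^\infty(\tau g)^ze^{-\tau a}\,d\tau .\]
Insert this into the sum defining $\Phi$. By the cyclic invariance of $\Lambda$, the factor $a_{\mathbf i}$ in front of the integral may be replaced by $s_{i_n}$. Hence
\[\Gamma(z+1)\Phi(z)=\int_0^\infty\Lambda\big(V_{z,\tau},\dots,V_{z,\tau},V_{z,\tau}|V|\big)\,d\tau .\]
Let $k(u)=u^{\re z}e^{-u}$. The singular values of $V_{z,\tau}$ are $s_ik(\tau s_i)^{1/n}$, and $\sum_is_i^n=1$. Lemma \ref{mixed} and H\"older's inequality give
\begin{align*}
|\Gamma(z+1)\Phi(z)|&\le3A_n\Big(\int_0^\infty\|V_{z,\tau}\|_N^N\,d\tau\Big)^{\frac{n-1}N}\Big(\int_0^\infty\big\|V_{z,\tau}|V|\big\|_{N/2}^{N/2}\,d\tau\Big)^{\frac2N}\\
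&=3A_n\Big(\int_0^\infty k(u)^{\frac Nn}\,du\Big)^{\frac{n-1}N}\Big(\int_0^\infty k(u)^{\frac N{2n}}\,du\Big)^{\frac2N}.
\end{align*}
Both integrals are bounded by an absolute constant, because $|\re z|\le\frac12$ and the exponents $\frac Nn$ and $\frac N{2n}$ lie in $[\frac12,\frac43]$.
\end{proof}

\begin{lemma}\label{local}
Let $0<\alpha\le\frac14$, $\epsilon>0$ and $\kappa=\frac2\pi\arccos(1-\alpha)$. There is $n_0=n_0(\alpha,\epsilon)$ such that, for all odd $n\ge n_0$, all matrices $V$ and all $\tau>0$,
\[\frac{2(1-\alpha)}{A_n}|\Lambda(V)|\le\|V\|_n^n+\frac{2\epsilon}\kappa\bigg(2\tau^{-\alpha/2}\|V\|_{n-\alpha/2}^{n-\alpha/2}+\sum_{k\ge0}\frac{(\tau/2)^k}{k!}\|V\|_{n+k}^{n+k}\bigg).\]
\end{lemma}

\begin{proof}
{\it Step 1.} We construct an even real polynomial $Q$ such that
\begin{equation}\label{Q}
|1-bQ(b)|\le\epsilon\big(b^{-\alpha/2}+e^{b/4}\big),\qquad b>0 .
\end{equation}
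Let $q(b)=1/\max(|b|,\epsilon^{2/\alpha})$. Then $|1-bq(b)|\le\epsilon b^{-\alpha/2}$ for $b>0$.

The functions $b^ke^{-|b|/8}$, $k\ge0$, span a dense subspace of $C_0(\R)$. Indeed, if a finite measure $\lambda$ annihilates them, then the Fourier transform of $e^{-|b|/8}\,d\lambda$ is analytic in a strip and vanishes to infinite order at $0$, so $\lambda=0$. Hence there is a polynomial $Q$ with $|Q(b)-q(b)|\le\frac\epsilon8e^{|b|/8}$ on $\R$. We may take it real and even. Since $b\le8e^{b/8}$, we get \eqref{Q}. Put $n_0=\max(3,\deg Q+2)$.

{\it Step 2.} Fix $w\in\D$, and let $M_p(\theta)=[\mu_p(w,H_\cdot)](\theta)$. By \eqref{mu},
\[M_p(\theta)=p(p-1)\int_0^\infty b^{p-2}\sigma_\theta(b)\,db\]
with a function $\sigma_\theta\ge0$ that does not depend on $p$.

If $p$ is an even integer and $p<2n$, then $M_p$ is constant. Indeed, $\mu_p(w,H_\theta)=\nu_p(w,H_\theta)$ has only even frequencies of modulus less than $2n$. As $n$ is odd, the only one divisible by $n$ is $0$.

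The number
\[c=n(n-1)\int_0^\infty b^{n-2}\,\tau bQ(\tau b)\,\sigma_\theta(b)\,db\]
is a linear combination of the $M_p(\theta)$ with $p$ even and $n+1\le p\le n+1+\deg Q<2n$. So it does not depend on $\theta$. By \eqref{Q},
\[|M_n(\theta)-c|\le\epsilon E(\theta),\qquad E:=2\tau^{-\alpha/2}M_{n-\alpha/2}+\sum_{k\ge0}\frac{(\tau/4)^k}{k!}M_{n+k}.\]
Here we used that $n(n-1)\le2p(p-1)$ for $p=n-\alpha/2$. In particular, $c\le\langle M_n\rangle+\epsilon\langle E\rangle$.

By \eqref{odd}, the inequality $2(1-\alpha)|\nu_n(w,V)|\le M_n(\theta)$ holds on a set of $\theta$ of normalized measure at least $\kappa$. Averaging over this set gives
\[2(1-\alpha)|\nu_n(w,V)|\le c+\frac\epsilon\kappa\langle E\rangle\le\langle M_n\rangle+\frac{2\epsilon}\kappa\langle E\rangle .\]
By \eqref{mass} and Lemma \ref{stein}, the mean of $\langle M_p\rangle$ over $|w|=r$ is at most $A_p\|V\|_p^p$. It remains to apply \eqref{Ap} and \eqref{Lnu}.
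\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Theorems \ref{upper} and \ref{lower} and from \eqref{Ap}. Part (4) follows from the last assertion of Theorem \ref{upper}, since the compressions used in Lemma \ref{reduce} preserve self-adjointness.

We prove (3). By Stirling's formula, $A_n\sim\beta_n\sim2^n\sqrt{2/(\pi n)}$. In view of (1) and (2), it suffices to show that $\limsup\gamma_n/A_n\le\frac12$ along odd $n$.

Let $\|V\|_n=1$, $0<\alpha\le\frac14$, $\epsilon>0$, and let $n\ge n_0(\alpha,\epsilon)$ be odd. Computing with singular values, we find
\[\int_0^\infty\tau^{p-n}\|V_{\alpha,\tau}\|_p^p\,\frac{d\tau}\tau=\int_0^\infty u^{p-n}\big(u^\alpha e^{-u}\big)^{p/n}\,\frac{du}u .\]
For $p=n$ this equals $\Gamma(\alpha)$. Since $u^\alpha e^{-u}\le1$, it is at most $\Gamma(k+\alpha)$ for $p=n+k$. For $p=n-\alpha/2$ we have $p/n\ge\frac34$, so it is at most $\int_0^\infty u^{\alpha/4-1}e^{-3u/4}\,du<\infty$. Note also that $\sum_{k\ge0}2^{-k}\Gamma(k+\alpha)/k!<\infty$.

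Apply Lemma \ref{local} to $V_{\alpha,\tau}$, with the same $\tau$, and integrate. We obtain
\[\frac1{\Gamma(\alpha)}\int_0^\infty|\Lambda(V_{\alpha,\tau})|\,\frac{d\tau}\tau\le\frac{1+K_\alpha\epsilon}{2(1-\alpha)}A_n,\]
where $K_\alpha$ depends only on $\alpha$. Lemmas \ref{window} and \ref{reduce}(2) now give
\[\frac{\gamma_n}{A_n}\le\frac{1+K_\alpha\epsilon}{2(1-\alpha)}+K\alpha\qquad\text{for odd }n\ge n_0(\alpha,\epsilon).\]
Let $n\to\infty$, then $\epsilon\to0$, and finally $\alpha\to0$.
\end{proof}

\section{Proof of Theorem \ref{ssf}.}\label{sec5}

Taylor's formula and Lemma \ref{reduce}(1) give
\begin{equation}\label{taylor}
\tr R_n(f,U_0,V)=\frac1{(n-1)!}\int_0^1(1-t)^{n-1}\Lambda_{f^{(n)}}(U_t;V)\,dt .
\end{equation}
So $f^{(n)}\mapsto\tr R_n(f,U_0,V)$ is a linear functional on the polynomials, of norm at most $\gamma_n\|V\|_n^n/n!$ with respect to $\|\cdot\|_\infty$. By the Hahn--Banach and Riesz--Markov theorems, it is represented by a measure $\lambda$ on $\T$ whose total variation equals its norm.

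By the existence theorem recalled in the introduction (\cite[Theorem 1.3]{PSSc}, and \cite{PS} for $n=2$), the same functional is represented by $\tilde\eta(z)\,dz$ for some $\tilde\eta\in L^1(\T)$. The measure $\lambda-\tilde\eta\,dz$ annihilates $z^k$ for all $k\ge0$. By the F.~and M.~Riesz theorem it is absolutely continuous. Thus $\lambda=\eta_n(z)\,dz$, and $\eta_n$ satisfies \eqref{hossf} and \eqref{ssfest}.

Suppose now that every pair of contractions has a function $\eta_n$ satisfying \eqref{hossf} with $\|\eta_n\|_1\le c\|V\|_n^n$. Let $T$ and $V$ be matrices with $\|T\|<1$, and consider the pair $T$, $T+\epsilon V$ for small $\epsilon$. By \eqref{taylor},
\[\epsilon^{-n}\tr R_n(f,T,\epsilon V)\to\frac1{n!}\Lambda_{f^{(n)}}(T;V)\quad\text{as }\epsilon\to0 .\]
Lemma \ref{reduce}(2) then gives $c\ge\gamma_n/n!$.

If $V=V^*$, then Theorem \ref{main}(4) shows that the total variation of $\lambda$ is at most $\|V\|_n^n/n!$. Taking $f^{(n)}=1$ in \eqref{taylor} gives $\lambda(\T)=\tr(V^n)/n!$. If $n$ is even or $V\ge0$, these two numbers coincide, which forces $\lambda\ge0$. \qed

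\end{document}
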